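\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Oh}{\mathcal{O}}

\title{Ordered increasing $k$-trees: an elementary analysis of the root-to-node distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Panholzer and Seitz that the root-to-node distance in a random ordered increasing $k$-tree is asymptotically Gaussian, including the rate of convergence and the expansions of expectation and variance. The proof rests on one observation: the values of $k$ recursively defined polynomials always stay in a common sector of the complex plane. It shows in addition that the distance is distributed exactly as a sum of independent Bernoulli variables, and that the error terms of the two moments are bounded uniformly in $k$. A separate short calculation recovers the exact and limiting laws of the degree and the number of descendants.
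\end{abstract}

\maketitle

\section{Introduction}

Ordered increasing $k$-trees were introduced by Panholzer and Seitz \cite{PS} as a network model that combines preferential attachment with high clustering and short distances. The deepest result of their analysis, \cite[Theorem~7]{PS}, concerns the distance $D_n$ from a root node to the $n$-th inserted node. It states that $D_n$ is asymptotically Gaussian with rate $\Oh(1/\sqrt{\log n})$, and it gives the expectation and the variance up to $\Oh(1)$. The proof outlined there decomposes the $k$-tree at its root, reduces a system of differential equations to an equation of Euler type, locates the roots of its characteristic polynomial, extracts coefficients asymptotically, and applies the quasi-power theorem \cite{Hwa}.

Distances have also been studied in related models. Darrasse, Hwang, Bodini and Soria \cite{DHBS} treat uniform attachment by Cauchy--Euler systems and singularity analysis. Cooper, Frieze and Uehara \cite{CFU} determine the height from upper and lower bounds for a recurrence that counts cliques by their position relative to the root. Kolossv\'ary, Komj\'athy and V\'ag\'o \cite{KKV} prove a central limit theorem for Apollonian networks by coding the nodes as words, cutting the words into coupon collector blocks, and using renewal theory. Their theorem asserts convergence in distribution, without a rate or $\Oh(1)$ estimates for the moments.

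In this work we prove the full theorem of Panholzer and Seitz without differential equations, coefficient asymptotics, quasi-powers or renewal theory. The probability generating function of the distance is a sum of $k$ polynomials that satisfy a two-term recurrence. An induction of a few lines shows that their values at a point $v$ lie in a sector of opening $|\arg v|$, so that little cancellation can occur in the sum. We use this twice. First, the generating function has only real zeros, and the classical Berry--Esseen inequality gives the limit law together with its rate. Second, the generating function dominates a weighted sum of the same polynomials that is an explicit product, and Cauchy's estimate gives both moments. These two classical inequalities are the only outside results needed.

Several ingredients come from earlier work. Cliques are classified in essentially the same way in \cite{PS,DHBS,CFU}, and Lemma~\ref{lem:rec} is the analogue for our model of the recurrence in \cite{CFU}. The substitution in Lemma~\ref{lem:prod} is the characteristic equation of \cite{PS}, which we use as a parametrization and never solve. Lemma~\ref{lem:sector} is a geometric version of the familiar method of interlacing polynomials (see, e.g., \cite[Section~3.14]{Fis}), and lower bounds for sums of vectors in a sector are a standard tool in \cite{Bar}. The step from real zeros to normality is Harper's method \cite{Har,Pit}. For $k=1$ the representation of the depth by independent Bernoulli variables is known, see \cite{DS}; we have not found it in the literature for $k\ge2$.

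\section{The $k$-tree model\label{sec:model}}

Fix an integer $k\ge1$; by a clique we always mean a $k$-clique. The random graph $\mathsf T_0$ consists of one clique on the root nodes $0_1,\dots,0_k$. Every clique $K$ carries a weight $w(K)$, which is one more than the number of nodes attached to $K$ so far. To pass from $\mathsf T_n$ to $\mathsf T_{n+1}$ we choose a clique $K_n$ of $\mathsf T_n$ with probability proportional to its weight and attach node $n+1$ to it, i.e., we join $n+1$ to all nodes of $K_n$. This is the evolution process of \cite[Section~2]{PS}, and $\mathsf T_n$ is the random ordered increasing $k$-tree of size $n$.

Attaching a node $x$ to $K$ raises $w(K)$ by one and creates the $k$ cliques $(K\setminus\{u\})\cup\{x\}$, $u\in K$, each of weight one. The total weight of $\mathsf T_n$ is therefore
\[
   a_n := 1+(k+1)n .
\]
The neighbours of a newly inserted node are mutually adjacent, so an insertion never changes the distance between older nodes. We say that a clique $K$ has \emph{type} $(d,\ell)=(d(K),\ell(K))$ if the smallest distance from $0_1$ to a node of $K$ is $d$ and exactly $\ell$ nodes of $K$ attain it. The other $k-\ell$ nodes of $K$ are then at distance $d+1$, and so is any node attached to $K$. The root clique has type $(0,1)$.

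\section{Parameters and results}

\subsection{Parameters}
Let $D_n$ be the distance between $0_1$ and node $n$. Let $Y_{n,j}$ be the out-degree of node $j$ in $\mathsf T_n$, i.e., the number of its neighbours among $j+1,\dots,n$; for $j=0$ we take the node $0_1$. Let $X_{n,j}$ be the number of descendants of node $j\ge1$ in $\mathsf T_n$. Here $j$ is its own descendant, and a later node is a descendant of $j$ if it is attached to a clique containing one. A bar, as in $\bar D_n$, refers to a node chosen uniformly from $\{1,\dots,n\}$.

We write $H_k=\sum_{j=1}^k 1/j$ and $H_k^{(2)}=\sum_{j=1}^k1/j^2$. Furthermore, $\Phi$ is the standard normal distribution function and $x^{\overline s}=x(x+1)\cdots(x+s-1)$.

\subsection{Results}

\subsubsection*{Root-to-node distance}
The main theorem contains \cite[Theorem~7]{PS}, and its corollary is \cite[Corollary~1]{PS}.

\begin{theorem}\label{thm:main}
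Let $k\ge1$ and $n\ge2$. Then $D_n-1$ is distributed as a finite sum of independent Bernoulli variables, and
\begin{equation}\label{eq:BE}
   \sup_{x\in\mathbb R}\,\bigg|\,\Prb\bigg\{\frac{D_n-\Ex(D_n)}{\sqrt{\Var(D_n)}}\le x\bigg\}-\Phi(x)\bigg|
   \le\frac{6}{\sqrt{\Var(D_n)}} .
\end{equation}
The expectation and the variance satisfy
\begin{equation}\label{eq:mom}
   \Ex(D_n)=\frac{\log n}{(k+1)H_k}+\Oh(1),\qquad
   \Var(D_n)=\frac{H_k^{(2)}\log n}{(k+1)H_k^3}+\Oh(1),
\end{equation}
where the implied constants depend on neither $n$ nor $k$. In particular, for fixed $k$ the right-hand side of \eqref{eq:BE} is $\Oh(1/\sqrt{\log n})$.
\end{theorem}

\begin{coroll}\label{cor:random}
For fixed $k$, the expansions \eqref{eq:mom} hold for $\bar D_n$ as well, and $(\bar D_n-\Ex(\bar D_n))/\sqrt{\Var(\bar D_n)}$ converges in distribution to a standard normal variable.
\end{coroll}

\subsubsection*{Degree and number of descendants}
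For completeness we also derive Theorems 1, 2, 3, 5 and 6 of \cite{PS}, in a unified form. This part is independent of Theorem~\ref{thm:main}. It uses the usual product identity for triangular urns (compare \cite{Jan,Mor}), for which we claim no novelty. We do not revisit the clustering coefficient, which is a function of the degree.

Let $(Z_{n,j},b,c)$ be one of the triples
\[
   (Y_{n,j},\,k,\,1)\ \ (j\ge1),\qquad
   \big(Y_{n,0},\,k,\,\tfrac1k\big)\ \ (j=0),\qquad
   \big(X_{n,j}-1,\,k+1,\,\tfrac{k}{k+1}\big)\ \ (j\ge1),
\]
and put $\delta=\frac1{k+1}$, $\beta=b\delta$ and
\[
   \Pi_{n,j}(y):=\prod_{i=j}^{n-1}\Big(1+\frac y{a_i}\Big)
   =\binom{n-1+\delta(1+y)}{n-j}\bigg/\binom{n-1+\delta}{n-j}.
\]

\begin{theorem}\label{thm:deg}
For $n\ge j$ and $m\ge0$,
\begin{equation}\label{eq:exact}
   \Prb\{Z_{n,j}=m\}=\binom{m+c-1}{m}\sum_{\ell=0}^m\binom m\ell(-1)^\ell\,\Pi_{n,j}\big(-b(c+\ell)\big).
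\end{equation}
For the number of descendants, and $m\le n-j$, this probability also equals
\begin{equation}\label{eq:polya}
   \binom{n-j}{m}\,\frac{c^{\overline m}\,(j+\delta-c)^{\overline{n-j-m}}}{(j+\delta)^{\overline{n-j}}}.
\end{equation}
For fixed $k$ and $n\to\infty$ the following limit laws hold.
\begin{itemize}
\item If $j$ is fixed, then $n^{-\beta}Z_{n,j}$ converges in distribution to the law determined by the moments $c^{\overline s}\,\Gamma(j+\delta)/\Gamma(j+\delta+\beta s)$, $s\ge0$. For the descendants this is the Beta law with parameters $c$ and $j+\delta-c$.
\item If $j\to\infty$ and $j=o(n)$, then $(j/n)^\beta Z_{n,j}$ converges in distribution to the Gamma law with shape $c$ and scale $1$.
\item If $j/n\to\rho\in(0,1]$, then $\Prb\{Z_{n,j}=m\}\to\binom{m+c-1}{m}\rho^{\beta c}(1-\rho^\beta)^m$. For $\rho=1$ this means $\Prb\{Z_{n,j}=0\}\to1$.
\end{itemize}
For a random inserted node (first and third triple) we have, with $B$ the Beta function,
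\begin{align*}
   \Prb\{\bar Z_n=m\}&=\frac1n\binom{m+c-1}{m}\sum_{\ell=0}^m\binom m\ell(-1)^\ell\,
   \frac{a_n-\Pi_{n,0}(-b(c+\ell))}{k+1+b(c+\ell)}\\
   &\to\frac1\beta\binom{m+c-1}{m}B\Big(c+\frac1\beta,\,m+1\Big).
\end{align*}
For the degree this limit is asymptotic to $\frac{k+1}{k}\Gamma(2+\frac1k)\,m^{-2-1/k}$ as $m\to\infty$. For the descendants it equals $c/((m+c)(m+c+1))$.
\end{theorem}

\section{Proof of the results}

\subsection{Root-to-node distance\label{ssec:dist}}
We split the generating function of the distance according to the type of the chosen clique. For $n\ge0$ and $1\le\ell\le k$ define the polynomials
\[
   f_{n,\ell}(v):=\Ex\big(v^{d(K_n)}\,\mathbf 1_{\{\ell(K_n)=\ell\}}\big),
   \qquad
   G_n(v):=\sum_{\ell=1}^kf_{n,\ell}(v)=\Ex\big(v^{D_{n+1}-1}\big).
\]
Then $f_{0,1}=1$ and $f_{0,2}=\dots=f_{0,k}=0$. It is convenient to set $f_{n,k+1}:=v f_{n,1}/(k+1)$.

\begin{lemma}\label{lem:rec}
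For $n\ge1$ and $1\le\ell\le k$,
\begin{equation}\label{eq:rec}
   a_nf_{n,\ell}=(a_n-\ell)\,f_{n-1,\ell}+(\ell+1)\,f_{n-1,\ell+1}.
\end{equation}
\end{lemma}

\begin{proof}
By the attachment rule, $a_nf_{n,\ell}$ is the expectation of $\sum w(K)v^{d(K)}$, summed over the cliques of $\mathsf T_n$ with $\ell(K)=\ell$. Suppose that node $n$ is attached to a clique of type $(d,\ell)$. This clique gains one unit of weight. The $k-\ell$ new cliques that omit a node at distance $d+1$ have type $(d,\ell)$. The other $\ell$ new cliques have type $(d,\ell-1)$ if $\ell\ge2$, and type $(d+1,k)$ if $\ell=1$. Taking expectations gives
\[
   a_nf_{n,\ell}=a_{n-1}f_{n-1,\ell}+(k+1-\ell)f_{n-1,\ell}+(\ell+1)f_{n-1,\ell+1},
\]
where for $\ell=k$ the last term is $vf_{n-1,1}$. Now use $a_{n-1}+k+1=a_n$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:sector}
If $v\ne0$ and $\theta:=\arg v\in(-\pi,\pi)$, then for all $n\ge0$
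\[
   |G_n(v)|\ \ge\ \cos\frac\theta2\ \sum_{\ell=1}^k|f_{n,\ell}(v)|\ >\ 0 .
\]
\end{lemma}

\begin{proof}
By complex conjugation we may assume $\theta\ge0$. We show by induction on $n$ that $f_{n,1}(v)\neq0$ and that there are angles
\[
   \varphi_1\le\varphi_2\le\dots\le\varphi_k\le\varphi_{k+1}=\varphi_1+\theta
\]
such that each $f_{n,\ell}(v)$ lies on the closed ray $e^{\mathrm i\varphi_\ell}[0,\infty)$. For $\ell=k+1$ this follows from the case $\ell=1$, by the definition of $f_{n,k+1}$. For $n=0$ take $\varphi_1=\dots=\varphi_k=0$.

Let $\varphi_1,\dots,\varphi_{k+1}$ be such angles for $n-1$, and let $1\le\ell\le k$. By \eqref{eq:rec}, $f_{n,\ell}(v)$ is a combination with positive coefficients of two points on the rays at angles $\varphi_\ell$ and $\varphi_{\ell+1}$. These angles differ by at most $\theta<\pi$. Hence $f_{n,\ell}(v)$ lies on a ray at some angle $\psi_\ell\in[\varphi_\ell,\varphi_{\ell+1}]$, and it is non-zero if $f_{n-1,\ell}(v)$ is. Since
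\[
   \psi_1\le\dots\le\psi_k\le\varphi_1+\theta\le\psi_1+\theta,
\]
the induction is complete. All summands of $G_n(v)$ thus lie in one sector of opening $\theta$, and projecting them onto its bisector gives the inequality.
\end{proof}

One weighted sum of the polynomials can be computed exactly. For $\lambda\in\mathbb C$ and $0\le\ell\le k$ put
\[
   c_\ell(\lambda):=\prod_{j=\ell+1}^k\Big(1+\frac\lambda j\Big),\qquad\text{so that } c_k=1 .
\]

\begin{lemma}\label{lem:prod}
For $v=c_0(\lambda)$ and $n\ge0$,
\[
   \sum_{\ell=1}^kc_\ell(\lambda)f_{n,\ell}(v)=c_1(\lambda)\prod_{i=1}^n\Big(1+\frac\lambda{a_i}\Big).
\]
\end{lemma}

\begin{proof}
We have $\ell c_{\ell-1}=(\ell+\lambda)c_\ell$ for $1\le\ell\le k$, and $(k+1)c_kf_{n-1,k+1}=c_0f_{n-1,1}$. Hence
\[
   \sum_{\ell=1}^k(\ell+1)c_\ell f_{n-1,\ell+1}
   =\sum_{\ell=1}^k\ell c_{\ell-1}f_{n-1,\ell}
   =\sum_{\ell=1}^k(\ell+\lambda)c_\ell f_{n-1,\ell}.
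\]
Multiplying \eqref{eq:rec} by $c_\ell$ and summing gives $a_n\sum_\ell c_\ell f_{n,\ell}=(a_n+\lambda)\sum_\ell c_\ell f_{n-1,\ell}$. For $n=0$ the sum is $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $G=G_{n-1}$, $\mu=\Ex(D_n)-1$ and $\sigma^2=\Var(D_n)$. We have $\sigma>0$, because $D_n$ takes each of the values $1$ and $2$ with positive probability.

\emph{The limit law.} By Lemma~\ref{lem:sector} every zero of $G$ lies in $(-\infty,0]$. As $G(1)=1$, it follows that $G(v)=\prod_i\frac{v+r_i}{1+r_i}$ with all $r_i\ge0$. So $D_n-1$ is distributed as a sum of independent Bernoulli variables with means $1/(1+r_i)$. The Berry--Esseen inequality \cite[Section~XVI.5, Theorem~2]{Fel} states that for independent centred variables $\xi_i$ of total variance $\sigma^2$, the distribution function of $\sum_i\xi_i/\sigma$ differs from $\Phi$ by at most $6\sigma^{-3}\sum_i\Ex|\xi_i|^3$. Centred Bernoulli variables satisfy $|\xi_i|\le1$, so $\sum_i\Ex|\xi_i|^3\le\sigma^2$. This proves \eqref{eq:BE}.

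\emph{The moments.} Let $|\lambda|<1/H_k$. Then $|c_\ell(\lambda)|\le e^{|\lambda|H_k}\le e$ for all $\ell$. Moreover $c_0(\lambda)\neq0$ and $|\arg c_0(\lambda)|\le\pi/2$, because $|\arg(1+z)|\le\arcsin|z|\le\frac\pi2|z|$ for $|z|<1$. By Lemmas~\ref{lem:sector} and~\ref{lem:prod}, the function
\[
   R(\lambda):=\frac{c_1(\lambda)\prod_{i=1}^{n-1}(1+\lambda/a_i)}{G(c_0(\lambda))}
\]
is therefore analytic in this disc and bounded there by $e/\cos\frac\pi4<4$. Cauchy's estimate gives $|R'(0)|\le4H_k$ and $|R''(0)|\le8H_k^2$. Since $R(0)=1$, we get $(\log R)'(0)=\Oh(H_k)$ and $(\log R)''(0)=\Oh(H_k^2)$, with absolute constants. On the other hand, the expansions
\[
   \log G(e^t)=\mu t+\tfrac12\sigma^2t^2+\cdots,\qquad
   \log c_0(\lambda)=H_k\lambda-\tfrac12H_k^{(2)}\lambda^2+\cdots
\]
show that
\begin{align*}
   (\log R)'(0)&=H_k-1+\sum_{i=1}^{n-1}\frac1{a_i}-H_k\,\mu,\\
   (\log R)''(0)&=1-H_k^{(2)}-\sum_{i=1}^{n-1}\frac1{a_i^2}+H_k^{(2)}\mu-H_k^2\,\sigma^2 .
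\end{align*}
From $(k+1)i\le a_i\le(k+1)(i+1)$ we see that the first sum is $\frac{\log n}{k+1}+\Oh(1)$ and that the second is less than $1$. Also $H_k\ge1$ and $H_k^{(2)}<2$. Consequently
\[
   \mu=\frac{\log n}{(k+1)H_k}+\Oh(1),\qquad \sigma^2=\frac{H_k^{(2)}}{H_k^2}\,\mu+\Oh(1),
\]
again with absolute constants. This is \eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
We have $\bar D_n=D_J$ with $J$ uniform on $\{1,\dots,n\}$ and independent of the graph. Put $L=\log(n/J)$; then $\Ex(L^2)\le\int_0^1\log^2x\,dx=2$. By \eqref{eq:mom}, which is trivially true for $D_1=1$ too, the conditional mean and variance of $D_J$ given $J$ differ from $\Ex(D_n)$ and $\Var(D_n)$ by $\Oh(1+L)$. Averaging over $J$, and using the law of total variance, gives both expansions. With probability tending to one, $L\le\log\log n$. On this event the conditional mean and variance are $\Ex(\bar D_n)+o(\sqrt{\log n})$ and $(1+o(1))\Var(\bar D_n)$, uniformly in $J$. Applying \eqref{eq:BE} conditionally on $J$ yields the limit law.
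\end{proof}

\subsection{Degree and number of descendants}
\begin{proof}[Proof of Theorem~\ref{thm:deg}]
The cliques containing node $j$ have total weight $k$ in $\mathsf T_j$, and those containing $0_1$ have total weight $1$ in $\mathsf T_0$. Each new neighbour adds $k$ to this weight. The cliques containing a descendant of $j$ have total weight $k$ in $\mathsf T_j$, and each new descendant adds $k+1$. Other insertions leave these weights unchanged. In all three cases, therefore, $Z_{j,j}=0$ and, given $\mathsf T_i$, the next insertion raises $Z_{i,j}$ by one with probability $b(Z_{i,j}+c)/a_i$ and otherwise leaves it unchanged. For the descendants this probability is $(Z_{i,j}+c)/(i+\delta)$. All $\binom{n-j}m$ histories with $m$ increases are then equally likely, and multiplying the probabilities along one of them gives \eqref{eq:polya}.

For real $x$, the function $g(m)=(c+x)^{\overline m}/c^{\overline m}$ satisfies $(m+c)(g(m+1)-g(m))=xg(m)$. Each insertion thus multiplies $\Ex(g(Z_{i,j}))$ by $1+bx/a_i$, so that
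\[
   \Ex\big(g(Z_{n,j})\big)=\Pi_{n,j}(bx).
\]
For $x=-c-\ell$ we have $g(m)=(-1)^m\binom\ell m/\binom{m+c-1}m$, and binomial inversion gives \eqref{eq:exact}. For an integer $x=s\ge0$ we have $g(m)=(m+c)^{\overline s}/c^{\overline s}$, which gives
\begin{equation}\label{eq:rising}
   \Ex\big((Z_{n,j}+c)^{\overline s}\big)=c^{\overline s}\,\Pi_{n,j}(bs).
\end{equation}

For fixed $x$ with $j+\delta+\beta x>0$, Stirling's formula gives
\[
   \Pi_{n,j}(bx)=\frac{\Gamma(n+\delta+\beta x)\,\Gamma(j+\delta)}{\Gamma(n+\delta)\,\Gamma(j+\delta+\beta x)}
   \sim\begin{cases}
      n^{\beta x}\,\Gamma(j+\delta)/\Gamma(j+\delta+\beta x), & j\text{ fixed},\\
      (n/j)^{\beta x}, & j\to\infty.
   \end{cases}
\]
In the first two regions the scale of $Z_{n,j}$ tends to infinity, so by induction on $s$ the lower powers in \eqref{eq:rising} are negligible. The moments of the normalized variables thus converge to $c^{\overline s}\Gamma(j+\delta)/\Gamma(j+\delta+\beta s)$ and to $c^{\overline s}$, respectively. Both sequences are $\Oh(s!)$, so they determine their laws and the method of moments applies. In the third region we insert $\Pi_{n,j}(-b(c+\ell))\to\rho^{\beta(c+\ell)}$ into \eqref{eq:exact} and use the binomial theorem.

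For a random node we average \eqref{eq:exact} over $1\le j\le n$. The sum telescopes, because
\[
   (k+1-y)\,\Pi_{n,j}(y)=a_j\Pi_{n,j}(y)-a_{j-1}\Pi_{n,j-1}(y),
\]
and this gives the exact formula. Finally, $\Prb\{\bar Z_n=m\}=\int_0^1\Prb\{Z_{n,\lceil\rho n\rceil}=m\}\,d\rho$ tends to $\binom{m+c-1}m\int_0^1\rho^{\beta c}(1-\rho^\beta)^m\,d\rho$ by bounded convergence. The substitution $u=\rho^\beta$ turns this into the stated Beta integral, and its two special cases follow on writing it with Gamma functions.
\end{proof}

\section{Conclusion}
The sector bound of Lemma~\ref{lem:sector} yields the Gaussian law of the root-to-node distance with its rate and, together with one product formula, both moments. Since the constants in Theorem~\ref{thm:main} are absolute, the Gaussian law persists for growing $k=k(n)$ whenever $\log n/(kH_k^3)\to\infty$.

The argument also covers other attachment rules. If the weight of the chosen clique changes by $\gamma$ instead of $1$, then \eqref{eq:rec} holds with $a_n=1+(k+\gamma)n$. Lemma~\ref{lem:prod} is unaffected, and Lemma~\ref{lem:sector} needs only $a_n\ge k$ and $a_n>1$ for $n\ge1$. So Theorem~\ref{thm:main}, with $k+\gamma$ in place of $k+1$, also holds for uniform attachment ($\gamma=0$) and for Apollonian networks ($\gamma=-1$, $k\ge3$).

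\end{document}
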